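# Families of supersingular quintic surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

We construct non-constant families of supersingular quintic surfaces in infinitely many characteristics, and similar families of quintic hypersurfaces in every dimension. Throughout, $p$ is a prime and $k$ is an algebraic closure of $\mathbb F_p$.

A smooth projective surface over $k$ is *supersingular* if Frobenius has only the slope $1$ on $H^2_{\rm cris}$. Supersingular $K3$ surfaces are known to move in families. For the next degree in $\mathbb P^3$, A. J. de Jong [dJ] asked the following question, which is recorded in [UY, §1.1].

**Question 1.** *Does a one-parameter family of supersingular quintic surfaces exist in characteristic $p$ for infinitely many $p$?*

**Remark 2.** According to [UY], the only explicit family known so far is due to T. Shioda. It lives in characteristic $5$, and its members $x_0^5=F(x_1,x_2,x_3)$ have thirteen singular points of type $A_4$. D. Urbanik and Z. Yang [UY] proved a partial negative result. Outside a proper closed substack of the moduli stack of smooth quintics, one-parameter families of what they call $p$-torsion supersingular quintics exist for only finitely many $p$. They leave open the possibility of families inside special loci.

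We answer Question 1 affirmatively. Let
$$S=\{(a,b)\in\mathbb A^2 : 0,1,a,b \text{ are distinct}\},$$
and for $s=(a,b)\in S$ put
$$\varphi_s(x,y)=x(x-y)(x-ay)(x-by).$$
We say that a family *has $r$ moduli* if its base is an irreducible variety of dimension $r$ and each fiber is isomorphic to only finitely many fibers.

**Theorem 3.** *Let $p\equiv 2,3,4 \pmod 5$. There is an irreducible curve $T\subset S$ such that the quintic surfaces*
$$X_{s,t}:\quad y\,\varphi_s(x,y)=w\,\varphi_t(z,w),\qquad (s,t)\in T\times T,$$
*are smooth and supersingular, with Picard number $\rho=b_2=53$. This family has two moduli.*

*If $p\equiv 4\pmod 5$, one can take for $T$ any irreducible curve in $S$ on which the coefficient of $x^{p^2-1}$ in $\varphi_s(x,1)^{2(p^2-1)/5}$ vanishes.*

If one allows rational double points, as in Shioda's example, further primes appear.

**Theorem 4.** *Let $p\equiv 2\pmod 3$. There is an irreducible curve $T\subset S$ such that the quintic surfaces*
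$$Y_{s,t}:\quad w\,\varphi_s(x,y)=y\,\varphi_t(z,w),\qquad (s,t)\in T\times T,$$
*have exactly eight singular points, all of type $A_3$, and supersingular minimal resolutions with $\rho=b_2=53$. This family has two moduli.*

Theorem 3 is the first case of a result in arbitrary dimension. For $n=3$ it gives families of Calabi-Yau threefolds with two moduli.

**Theorem 5.** *Let $p\equiv 2,3,4\pmod 5$ and $n\ge2$. There is a family of smooth quintic hypersurfaces in $\mathbb P^{n+1}$ with $\lfloor n/2\rfloor+1$ moduli whose members have only the slope $n/2$ on $H^n_{\rm cris}$. If $n$ is even, their $\ell$-adic cohomology is spanned by algebraic cycles.*

The congruence in Theorem 3 cannot be dropped for the surfaces $X_{s,t}$. For the other primes they still provide isolated examples.

**Theorem 6.** *Let $p\equiv1\pmod 5$. The set of $(s,t)\in S\times S$ for which $X_{s,t}$ is supersingular is finite and not empty. These surfaces are smooth and have $\rho=53$. In particular, smooth supersingular quintic surfaces exist in every characteristic $p\ne5$.*

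Thus families exist for all $p\not\equiv1\pmod{15}$. We do not know whether they exist for $p\equiv 1\pmod{15}$.

The proofs use the cyclic covers $u^m=\varphi_s(x,1)$ for $m=3,5$. Both families occur in B. Moonen's list [Mo] of families of cyclic covers that give Shimura varieties. Their Newton polygons were determined by W. Li, E. Mantovan, R. Pries and Y. Tang [LMPT], who also obtained positive-dimensional families of smooth supersingular curves for large $p$. For $m=3$ see also [Vo]. Chapter 2 is close to their work, and we give direct proofs that hold for all the primes above.

We pass from curves to hypersurfaces by the inductive structure of T. Shioda and T. Katsura [SK]. Over $\mathbb C$, E. Viehweg and K. Zuo [VZ] used the curves with $m=5$ to obtain families of quintic hypersurfaces with dense sets of CM fibers. Theorem 5 is a counterpart of their result in characteristic $p$.

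Chapter 1 collects known facts. In Chapter 2 we study the slopes of the two families of curves. In Chapter 3 we construct the quintics, count their moduli and give examples.

## 1. Some preliminaries on supersingular varieties

This chapter contains the general results that will be applied later.

### 1.1 The basic definitions

We use Chow motives over $k$ with rational coefficients. Fix a supersingular elliptic curve $E$.

**Definition 1.1.1.** A smooth projective $k$-scheme is *motivically supersingular* if its motive is a direct summand of a finite sum of Tate twists of motives of powers of $E$.

**Lemma 1.1.2.**

1. *Finite sets of points, and curves whose $H^1_{\rm cris}$ has only the slope $1/2$, are motivically supersingular.*
2. *If $X$ and $Z$ are motivically supersingular, so is $X\times Z$. If $Z\subset X$, so is the blowing up of $X$ along $Z$.*
3. *Let $\pi:X\to Y$ be a surjective morphism of irreducible smooth projective varieties of the same dimension. If $X$ is motivically supersingular, so is $Y$.*
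4. *If $X$ is motivically supersingular, then $H^i_{\rm cris}(X)$ has only the slope $i/2$, and the $\ell$-adic cohomology of even degree is spanned by algebraic cycles.*

*Proof.* The Jacobian of a curve as in (1) is isogenous to a power of $E$ (see [Oo1, Theorem 4.2]), and its isogeny class determines the motive of the curve. Statement (2) follows from the Künneth formula and the blow-up formula [Ma]. For (3), the relation $\pi_*\pi^*=\deg\pi$ makes the motive of $Y$ a summand of that of $X$.

Both properties in (4) pass to sums, twists and summands, so it suffices to treat $X=E^g$. The assertion on slopes is then clear. Moreover $\rho(E^g)=g+4\binom g2=b_2(E^g)$, and $H^2$ generates the even cohomology ring. ∎

**Proposition 1.1.3.** *If some power of $p$ is congruent to $-1$ modulo $d$, the Fermat curve of degree $d$ is supersingular.*

*Proof.* (See [SK].) ∎

### 1.2 Facts about families

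**Theorem 1.2.1.** *For an abelian scheme over an irreducible $k$-variety $B$, the Newton polygon can only rise under specialization. The locus where it differs from the generic polygon is closed, and it is either empty or of pure codimension one.*

*Proof.* (See [Ka, Theorem 2.3.1] and [dJO, Theorem 4.1].) ∎

**Theorem 1.2.2.** *In the moduli space of principally polarized abelian varieties with a level structure prime to $p$, the locus where $A[p]$ has a given isomorphism type is quasi-affine. In particular it contains no complete curve.*

*Proof.* (See [Oo2, Theorem 1.2].) ∎

For $X\subset\mathbb P^{n+1}$, let ${\rm Lin}(X)\subset{\rm PGL}_{n+2}(k)$ be the stabilizer of $X$.

**Theorem 1.2.3.** *The group ${\rm Lin}(X)$ is finite if $X$ is a smooth hypersurface of degree at least $3$ and dimension at least $2$. It is also finite if $X$ is an irreducible hypersurface that is not birationally ruled.*

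*Proof.* (See [MM, Theorem 1] and [Mat].) ∎

## 2. Two families of cyclic covers of the projective line

In this chapter $m\in\{3,5\}$ and $p\neq m$. We show that supersingularity imposes at most one condition on our covers when $p\not\equiv1\pmod m$. Afterwards we treat $p\equiv 1\pmod 5$.

### 2.1 The eigenspace decomposition

**Construction 2.1.1.** For $s=(a,b)\in S$, let $C_s$ be the smooth projective curve
$$u^m=\varphi_s(x,1).$$
It is a cyclic cover of $\mathbb P^1$, totally ramified over $0,1,a,b,\infty$, and has genus $3(m-1)/2$. These curves form a smooth family over $S$. For $m=5$ they are the plane quintics $u^5=y\varphi_s(x,y)$, and for $m=3$ the plane quartics $u^3y=\varphi_s(x,y)$.

At the point over $\infty$ the orders of $x$, $u$, $dx$ are $-m$, $-4$, $-m-1$. Hence a basis of $H^0(C_s,\Omega^1)$ is given by
$$\frac{x^i\,dx}{u^j},\qquad 1\le j\le m-1,\quad 0\le i<d_j:=\lfloor 4j/m\rfloor .$$
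Thus $(d_1,d_2)=(1,2)$ for $m=3$, and $(d_1,d_2,d_3,d_4)=(0,1,2,3)$ for $m=5$.

Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. Let $M=H^1_{\rm cris}(C_s/W)$, with its $\sigma$-linear Frobenius $F$. Fix a primitive $m$-th root of unity $\zeta\in k$, and denote its Teichmüller lift by the same letter. Let $M_j=M_j(s)$ be the summand of $M$ on which $u\mapsto\zeta u$ acts by $\zeta^{-j}$. Indices are read modulo $m$.

**Lemma 2.1.2.** *One has $M=\bigoplus_{j=1}^{m-1}M_j$, and each $M_j$ has rank $3$. The cup product identifies $M_{-j}$ with the dual of $M_j$. The map $F$ sends $M_j$ to $M_{pj}$, with a cokernel that is killed by $p$ and has length $d_j$. In particular $F|_{M_j}$ is bijective if $d_j=0$, and is $p$ times a bijection if $d_j=3$.*

*Proof.* The cup product is perfect and invariant, which gives the duality. The space $M/pM=H^1_{\rm dR}(C_s)$ is an extension of the dual of $H^0(\Omega^1)$ by $H^0(\Omega^1)$. So $M_0=0$, and the other $M_j$ have rank $d_j+d_{m-j}=3$.

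Since $F$ is $\sigma$-linear and commutes with the group action, it maps $M_j$ to $M_{pj}$. Finally $pM\subset FM$, and the kernel of $F$ on $M/pM$ is $H^0(\Omega^1)$. ∎

Let $\nu$ be the order of $p$ modulo $m$. Then $F^\nu$ acts on each $M_j$. By the Dieudonné-Manin classification, a slope of $F^\nu$ on $M_j$ times its multiplicity is an integer. Since $\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$, the slopes on $M_{-j}$ are obtained from those on $M_j$ by $\lambda\mapsto\nu-\lambda$.

**Definition 2.1.3.** The point $s\in S$ is *basic* if $F^\nu$ has only one slope on each $M_j(s)$.

### 2.2 The supersingular locus

Assume $p\not\equiv1\pmod m$. Then $\nu=2r$ with $r\in\{1,2\}$, and $p^r\equiv-1\pmod m$.

**Lemma 2.2.1.** *The curve $C_s$ is supersingular if and only if $s$ is basic. All curves $C_s$ that are not supersingular have the same Newton polygon. If $r=1$, this polygon has the slope $0$.*

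*Proof.* The injective maps $F:M_j\to M_{pj}$ commute with $F^{2r}$. Hence the slopes of $F^{2r}$ on $M_j$ depend only on the orbit of $j$ under multiplication by $p$. This orbit contains $-j$. By duality, the three slopes therefore have the form
$$\lambda_j,\quad r,\quad 2r-\lambda_j\qquad\text{with } 0\le\lambda_j\le r .$$
This proves the first assertion. If $\lambda_j<r$, then $\lambda_j$ has multiplicity one and is an integer. There are three cases.

- If $m=3$, then $r=1$ and there is one orbit. We get $\lambda_1\in\{0,1\}$.
- If $m=5$ and $r=1$, the orbits are $\{1,4\}$ and $\{2,3\}$. By Lemma 2.1.2, $F^2$ is $p$ times a bijection on $M_1$. So $\lambda_1=1$ and $\lambda_2\in\{0,1\}$.
- If $m=5$ and $r=2$, there is one orbit. Since $F$ is divisible by $p$ on $M_4$, so is $F^4$. Hence $\lambda_4\in\{1,2\}$.

In each case only one polygon other than the supersingular one is possible. ∎

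**Proposition 2.2.2.** *There is an irreducible closed curve $T\subset S$ such that $C_s$ is supersingular for all $s\in T$.*

*Proof.* We first find one supersingular fiber. For $m=5$, move three roots of $x^5+y^5$ to $0,1,\infty$. This shows that the Fermat quintic is one of the $C_s$. It is supersingular by Proposition 1.1.3.

For $m=3$, the point $s=(\zeta,\zeta^2)$ gives the curve $u^3=x^4-x$. The Fermat curve $\eta^9=\xi^9-1$ covers it by $x=\xi^3$, $u=\xi\eta^3$. As $p\equiv2\pmod 3$ implies $p^3\equiv-1\pmod 9$, Proposition 1.1.3 applies again.

By Lemma 2.2.1, the supersingular locus is either all of $S$ or the locus where the Newton polygon differs from the generic one. It is not empty and $\dim S=2$. Hence it contains a curve by Theorem 1.2.1. ∎

### 2.3 An explicit equation

Assume $p\equiv-1\pmod m$. Put $j_0=1$ for $m=3$ and $j_0=2$ for $m=5$, so that $d_{j_0}=1$. Put $q=p^2$ and $e=j_0(q-1)/m$. Let $H(s)\in\mathbb F_p[a,b]$ be the coefficient of $x^{q-1}$ in $\varphi_s(x,1)^e$.

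**Proposition 2.3.1.** *The curve $C_s$ is supersingular if and only if $H(s)=0$.*

*Proof.* By Lemma 2.2.1, $C_s$ is supersingular if and only if it has $p$-rank $0$. This means that the Cartier operator $\mathcal C$ is nilpotent on $H^0(\Omega^1)$.

The operator $\mathcal C$ maps the $j$-th eigenspace to the $(-j)$-th. For $m=5$ it is zero on the fourth eigenspace, because $d_1=0$. So in both cases $\mathcal C$ is nilpotent if and only if $\mathcal C^2$ kills the generator
$$\omega=\frac{dx}{u^{j_0}}=u^{-j_0q}\,\varphi_s(x,1)^e\,dx$$
of the $j_0$-th eigenspace. We have $\mathcal C^2(x^i\,dx)=0$ unless $q$ divides $i+1$, and $\deg\varphi_s(x,1)^e=4e<2q-1$. Therefore $\mathcal C^2\omega=H(s)^{1/q}\,\omega$. ∎

### 2.4 The split case

In this section $m=5$ and $p\equiv1\pmod5$, so $F$ acts on each $M_j$. We find basic points on a compactification of the family. As in [LMPT], their slopes will keep them away from the boundary.

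**Lemma 2.4.1.** *Let $s\in S(k((\tau)))$. After a finite extension of $k((\tau))$, the Jacobian of $C_s$ has good reduction. The reduction is either equivariantly isomorphic to ${\rm Jac}(C_{s_0})$ for some $s_0\in S(k)$, or it has a $\mu_5$-stable direct factor whose $H^1_{\rm cris}$ has four eigenspaces of rank one.*

*Proof.* The five branch points define a stable five-pointed curve of genus $0$ over $k[[\tau]]$. Since $p\ne5$, the cover extends after a finite base change to an admissible $\mu_5$-cover of this curve (see [ACV]). If the special fiber of the pointed curve is smooth, we are in the first case.

Suppose it is singular. All five branch points have the local monodromy $1\in\mathbb Z/5$. A node separates two of them from the other three, so its local monodromy is $\pm2\ne0$. Hence there is one node over each node, and one component over each component. The dual graph of the cover is therefore a tree, and the Jacobian reduces to the product of the Jacobians of the components.

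Some component of the base carries one node and exactly two marked points. Over it lies a $\mu_5$-cover of $\mathbb P^1$ with three branch points. Its Jacobian is the required factor. ∎

**Proposition 2.4.2.** *The set of basic points of $S$ is finite and not empty.*

*Proof.* Let $\mathcal A$ be the moduli scheme of principally polarized abelian varieties of dimension $6$ with level $3$ structure. Let $\mathcal N\to\mathcal A$ be the finite scheme that parametrizes in addition an automorphism of the polarized variety. On a connected finite étale cover $S'$ of $S$, the Jacobians and the automorphism $u\mapsto\zeta u$ define a morphism $S'\to\mathcal N$. Its fibers are finite, by the Torelli theorem and the finiteness of ${\rm Aut}(C_s)$. Hence the closure $B$ of its image is an irreducible surface.

Each point of a projective closure of $B$ is a specialization of the image of a point of $S'(k((\tau)))$. By Lemma 2.4.1 the Jacobian extends over the valuation ring after a finite extension. Its polarization, level structure and automorphism extend with it. So $B$ is projective, and the abelian variety $A_\beta$ at each $\beta\in B(k)$ is as in Lemma 2.4.1.

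The ranks of the eigenspaces of $H^1_{\rm dR}$ and of the Hodge bundle are constant on $B$. Thus $A_\beta[p^\infty]=G_1\times G_2\times G_3\times G_4$, where $G_j$ has height $3$ and dimension $d_j$. Here $G_1$ is étale, $G_4$ is dual to $G_1$, and $G_3$ is dual to $G_2$.

Since $G_2$ has dimension one, it is determined up to isomorphism by the height $h(\beta)\in\{1,2,3\}$ of its connected part. Its slopes are $1/h$ with multiplicity $h$ and $0$ with multiplicity $3-h$. In particular $h(\beta)$ determines $A_\beta[p]$. As $B\to\mathcal A$ is finite, Theorem 1.2.2 shows that $h$ is not constant on any complete curve in $B$.

It follows that the closed set $\{h=3\}$ is finite. Suppose it is empty. Then either $h$ is constant on $B$, or $\{h=2\}$ is closed of pure dimension one by Theorem 1.2.1. Both are impossible. So there is a point $\beta$ with $h(\beta)=3$.

At this point $G_2$ has only the slope $1/3$, so it has no factor of height one. By Lemma 2.4.1, $A_\beta$ is equivariantly isomorphic to ${\rm Jac}(C_{s_0})$ for some $s_0\in S(k)$. A point of $S$ is basic exactly when $h=3$, and both assertions follow. ∎

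## 3. The construction of supersingular quintics

We now transfer the results of Chapter 2 to hypersurfaces. Except in Section 3.3 and in the examples, we take $m=5$ and $p\neq5$. We write $f_s=y\,\varphi_s(x,y)$.

### 3.1 The basic construction

For a quintic form $g$, let $V(g)$ be its projective zero scheme. We call $g$ *nonsingular* if its partial derivatives have no common zero other than the origin. Then $V(g)$ is smooth. As $p\ne5$, squarefree binary quintics and the form $z^5$ are nonsingular. So are sums of nonsingular forms in disjoint sets of variables.

**Construction 3.1.1** (compare [SK]). Let $f(x,y)$ and $g(w_1,\dots,w_l)$ be nonsingular quintic forms, with $l\ge2$. Consider the smooth irreducible varieties
$$C:\ u^5=f(x,y),\qquad D:\ v^5=-g(w).$$
Since $f(vx,vy)+g(uw)=v^5u^5-u^5v^5=0$, we have a rational map
$$C\times D\dashrightarrow V(f+g),\qquad \big((x:y:u),(w:v)\big)\mapsto (vx:vy:uw_1:\dots:uw_l).$$
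Both sides have dimension $l$. The map is dominant, because a point of $V(f+g)$ with $f\neq0$ is reached by taking $u=v=f(x,y)^{1/5}$.

The coordinates $x,y$ have no common zero on $C$, and the $w_i$ have none on $D$. So the base ideal of the map is $(u,v)$. It defines the smooth subscheme $V(f)\times V(g)$. Let $P$ be the blowing up of $C\times D$ along this subscheme. We obtain a surjective morphism
$$\pi:P\to V(f+g).$$

**Proposition 3.1.2.** *Let $p\equiv2,3,4\pmod5$. Let $G$ be a form in $N\ge2$ variables that is a sum, in disjoint sets of variables, of fifth powers and of squarefree binary quintics $f$ for which the curve $u^5=f$ is supersingular. Then $V(G)$ is motivically supersingular.*

*Proof.* We use induction on $N$. For $N=2$ the scheme $V(G)$ consists of five points. For $N\ge3$ we can write $G=f+g$, where $f$ is a binary quintic as in the statement and $g$ is the sum of the remaining terms. If $G$ has no binary summand, we take for $f$ a sum of two fifth powers, which is allowed by Proposition 1.1.3.

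If $N=3$, then $V(G)$ is isomorphic to the curve $u^5=f$, and Lemma 1.1.2(1) applies. If $N\ge4$, we use Construction 3.1.1. The schemes $C$, $V(f)$, $D=V(g+v^5)$ and $V(g)$ are motivically supersingular, the last two by induction. By Lemma 1.1.2(2) and (3), so are $P$ and $V(G)$. ∎

### 3.2 The number of moduli

Let $n\geq 2$ and $r=\lfloor n/2\rfloor+1$. For $\mathbf s=(s_1,\dots,s_r)\in S^r$, define the smooth hypersurface $X_{\mathbf s}\subset\mathbb P^{n+1}$ by
$$\sum_{i=1}^r f_{s_i}(x_i,y_i)=0\quad(n\text{ even}),\qquad \sum_{i=1}^r f_{s_i}(x_i,y_i)+z^5=0\quad(n\text{ odd}).$$

**Lemma 3.2.1.** *Each fiber $X$ of this family is isomorphic to $X_{\mathbf s}$ for only finitely many $\mathbf s\in S^r$.*

*Proof.* For $n=2$ the sheaf $\mathcal O(1)$ is the canonical sheaf. For $n\ge3$ it is the ample generator of the Picard group. So every isomorphism between fibers is induced by a projective transformation.

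Let $\Lambda(X)$ be the set of lines in $\mathbb P^{n+1}$ that are connected components of the fixed locus of an element of ${\rm Lin}(X)$. It is finite by Theorem 1.2.3.

Multiplying $x_i$ and $y_i$ by $\zeta$ preserves $X_{\mathbf s}$. Hence the line $L_i$ on which all other coordinates vanish belongs to $\Lambda(X_{\mathbf s})$. If $s_i=(a_i,b_i)$, then
$$X_{\mathbf s}\cap L_i=\{0,1,\infty,a_i,b_i\}.$$
If $X\cong X_{\mathbf s}$, this set is projectively equivalent to $X\cap L$ for some $L\in\Lambda(X)$. A set of five points on a line arises in this way from at most $5!$ points of $S$. So there are only finitely many possibilities for each $s_i$. ∎

*Proof of Theorem 5.* Let $T$ be the curve of Proposition 2.2.2 and restrict the family to $T^r$. It has $r$ moduli by Lemma 3.2.1. Its fibers are motivically supersingular by Proposition 3.1.2. Now apply Lemma 1.1.2(4). ∎

*Proof of Theorem 3.* The substitution $(z,w)\mapsto(-z,-w)$ identifies $X_{s,t}$ with the hypersurface above for $n=2$. A smooth quintic surface has $b_2=53$. So the first part is the case $n=2$ of the preceding proof. The second part follows from Proposition 2.3.1. ∎

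### 3.3 The degree 3 case

In this section $m=3$ and $p\ne3$.

**Lemma 3.3.1.** *For all $(s,t)\in S\times S$, the surface $Y_{s,t}$ has exactly eight singular points, and they are of type $A_3$.*

*Proof.* Put $\Phi=y\varphi_t(z,w)-w\varphi_s(x,y)$. Suppose there is a singular point with $(x,y)\ne(0,0)$ and $(z,w)\neq(0,0)$. At this point both $\Phi$ and
$$x\Phi_x+y\Phi_y=y\varphi_t-4w\varphi_s$$
vanish. As $p\neq 3$, we get $w\varphi_s=y\varphi_t=0$. There are two cases.

- If $w=0$, then $\Phi_y=\varphi_t=z^4\ne0$.
- If $w\ne0$, then $\varphi_s=0$. This forces $y\ne0$ and so $\varphi_t=0$. Then $(\Phi_x,\Phi_y)=-w\,(\partial_x\varphi_s,\partial_y\varphi_s)\ne(0,0)$, because $\varphi_s$ is squarefree.

Both cases are contradictory. So the singular points lie on the lines $x=y=0$ and $z=w=0$.

On the first line $\Phi_y=\varphi_t$, while $\Phi$ and its other partial derivatives vanish. Hence the singular points on it are the four zeros of $\varphi_t$. Near such a point put $w=1$ and write $\varphi_s=x^4+y\,c(x,y)$ with a cubic form $c$. Then $x$, $y$ and $v=\varphi_t(z,1)-c(x,y)$ are local coordinates, and $\Phi=yv-x^4$. This is a singularity of type $A_3$. The second line is treated in the same way. ∎

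Thus $Y_{s,t}$ is a normal irreducible quintic. Its minimal resolution $\widetilde Y_{s,t}$ has $p_g=4$, $h^1(\mathcal O)=0$ and $K^2=5$. By Noether's formula $b_2=53$. The canonical map of $\widetilde Y_{s,t}$ has the image $Y_{s,t}\subset \mathbb P^3$.

*Proof of Theorem 4.* Let $T$ be the curve of Proposition 2.2.2 for $m=3$, and let $s,t\in T$. Write the curves as $C_s:u^3=\varphi_s(\xi,1)$ and $C_t:v^3=\varphi_t(\eta,1)$. At the point
$$(x:y:z:w)=(v\xi:v:u\eta:u)$$
both $w\varphi_s(x,y)$ and $y\varphi_t(z,w)$ equal $u^4v^4$. This defines a rational map $C_s\times C_t\dashrightarrow \widetilde Y_{s,t}$. It is dominant, since $\xi=x/y$ and $\eta=z/w$. It becomes a morphism after finitely many blowings up of points. By Lemma 1.1.2, $\widetilde Y_{s,t}$ is supersingular with $\rho=b_2$.

It remains to count moduli. Isomorphisms between these surfaces, or between their resolutions, respect the canonical system. Hence they are induced by projective transformations. Since $p_g>0$, the surface $Y_{s,t}$ is not ruled, so ${\rm Lin}(Y_{s,t})$ is finite by Theorem 1.2.3.

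This group contains $(x:y:z:w)\mapsto(\zeta x:\zeta y:z:w)$, whose fixed locus in $\mathbb P^3$ consists of two skew lines. The projections from these lines give the rational map $(\xi,\eta):Y_{s,t}\dashrightarrow\mathbb P^1\times\mathbb P^1$. On function fields it is the cyclic extension
$$(w/y)^3=\varphi_s(\xi,1)/\varphi_t(\eta,1).$$
Its branch divisor consists of the fibers over the five branch points of $C_s$ in one ruling and over the five branch points of $C_t$ in the other. So these two sets of five points are determined, up to projective equivalence and order, by an element of a finite group. As in Lemma 3.2.1, only finitely many $(s,t)$ give the same isomorphism class. ∎

### 3.4 A criterion for supersingularity

We return to $m=5$ and allow any $p\ne5$.

**Proposition 3.4.1.** *The surface $X_{s,t}$ is supersingular if and only if $s$ and $t$ are basic. In this case $\rho(X_{s,t})=53$.*

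*Proof.* Apply Construction 3.1.1 to $f=f_s$ and $g=-f_t$. Then $P$ is the blowing up of $C_s\times C_t$ in the $25$ points $u=v=0$. These are the fixed points of the action $(u,v)\mapsto(\zeta u,\zeta v)$ of $\mu_5$, which is scalar on their tangent spaces. Hence $P/\mu_5$ is smooth.

The morphism $\pi$ is $\mu_5$-invariant. In the affine coordinates $y=w=1$ on the two curves, the field of invariants is generated by $x$, $z$ and $u/v$. These functions come from $X_{s,t}$. So $P/\mu_5\to X_{s,t}$ is a birational morphism of smooth surfaces. Up to summands of slope $1$, the isocrystal $H^2_{\rm cris}(X_{s,t})[1/p]$ therefore agrees with
$$\bigoplus_{j=1}^4 M_j(s)\otimes M_{-j}(t)\,[1/p].$$

The slopes of $F^\nu$ on a tensor product are the sums of the slopes on the factors. If $X_{s,t}$ is supersingular, each factor thus has only one slope, and $s$ and $t$ are basic.

Conversely, let $s$ and $t$ be basic. By Lemma 2.1.2, the unique slope of $F^\nu$ on $M_j$ is $\frac13\sum_{i=0}^{\nu-1}d_{p^ij}$. Since $d_j+d_{-j}=3$, the slope of $F^\nu$ on $M_j(s)\otimes M_{-j}(t)$ is $\nu$. So $X_{s,t}$ is supersingular.

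In this case take a model over a finite field $\mathbb F_q$. The eigenvalues of Frobenius on $H^2$ are Weil numbers of constant slope $1$, and so they are $q$ times roots of unity. The Tate conjecture for divisors and the semisimplicity of Frobenius hold for products of curves [Ta]. They pass to the blowing up $P$, and then to $X_{s,t}$ through $\pi_*\pi^*=5$. Hence $\rho=b_2=53$. ∎

*Proof of Theorem 6.* Combine Propositions 2.4.2 and 3.4.1. The last assertion follows together with Theorem 3. ∎

### 3.5 Examples

**Example 3.5.1.** Let $p=19$. By Lemma 2.2.1 and Propositions 2.3.1 and 3.4.1, the smooth quintic $X_{s,t}$ is supersingular exactly when the coefficient of $x^{360}$ vanishes in both $\varphi_s(x,1)^{144}$ and $\varphi_t(x,1)^{144}$.

**Example 3.5.2.** Let $p=2$. For $m=3$, Proposition 2.3.1 gives $H=1+a+b$. So the curve $T:\ b=a+1$ works in Theorem 4.

The same curve works in Theorem 3. On $T$ we have
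$$\varphi_s(x,1)=(x^2+x)(x^2+x+c),\qquad c=a^2+a\ne0 .$$
This polynomial is additive. Hence $u^5=\varphi_s(x,1)$ is a $(\mathbb Z/2)^2$-cover of the $u$-line. Its three intermediate double covers are isomorphic to $\eta^2+\eta=u^5$, which has genus $2$ and $2$-rank $0$ and is therefore supersingular. The Jacobian of $C_s$ is isogenous to the product of their Jacobians. Thus for all $c,c'\in k^*$ the surface
$$y(x^2+xy)(x^2+xy+cy^2)=w(z^2+zw)(z^2+zw+c'w^2)$$
is a smooth quintic with $\rho=53$, and these surfaces have two moduli.

## Bibliography

[ACV] D. Abramovich, A. Corti, A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003).

[dJ] A. J. de Jong, blog post, https://www.math.columbia.edu/~dejong/wordpress/?p=3859, as quoted in [UY].

[dJO] A. J. de Jong, F. Oort, *Purity of the stratification by Newton polygons*, J. Amer. Math. Soc. 13 (2000).

[Ka] N. Katz, *Slope filtration of F-crystals*, Astérisque 63 (1979).

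[LMPT] W. Li, E. Mantovan, R. Pries, Y. Tang, *Newton polygons arising from special families of cyclic covers of the projective line*, Res. Number Theory 5 (2019).

[Ma] Yu. Manin, *Correspondences, motifs and monoidal transformations*, Math. USSR-Sb. 6 (1968).

[Mat] H. Matsumura, *On algebraic groups of birational transformations*, Atti Accad. Naz. Lincei Rend. 34 (1963).

[MM] H. Matsumura, P. Monsky, *On the automorphisms of hypersurfaces*, J. Math. Kyoto Univ. 3 (1964).

[Mo] B. Moonen, *Special subvarieties arising from families of cyclic covers of the projective line*, Doc. Math. 15 (2010).

[Oo1] F. Oort, *Subvarieties of moduli spaces*, Invent. Math. 24 (1974).

[Oo2] F. Oort, *A stratification of a moduli space of abelian varieties*, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkhäuser, 2001.

[SK] T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. 31 (1979).

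[Ta] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).

[UY] D. Urbanik, Z. Yang, *Special loci in the moduli of curves*, arXiv:2610.08382 (2026).

[Vo] I. Vollaard, *The supersingular locus of the Shimura variety for GU(1,s)*, Canad. J. Math. 62 (2010).

[VZ] E. Viehweg, K. Zuo, *Complex multiplication, Griffiths-Yukawa couplings, and rigidity for families of hypersurfaces*, J. Algebraic Geom. 14 (2005).
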